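\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\QM}{\operatorname{QM}}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\DD}{\mathcal{D}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
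\numberwithin{equation}{section}

\begin{document}

\title[Special Degenerations and Lattice Points]{Special Degenerations of del Pezzo Surfaces by Counting Lattice Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be a nodal anticanonical curve on a smooth del Pezzo surface $X$. Peng classified the special valuations in the dual complex of $(X,C)$, and showed that they form a connected set with a locally finite partition into intervals on which the induced degeneration of $X$ is constant. We give a short proof of these results which does not use the higher rank finite generation theorem. We show that a valuation in the dual complex is special exactly when it is positive on some regular function on $X\setminus C$. Finite generation is deduced from the Hilbert function of $-K_X$ by counting lattice points in the plane.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
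\tableofcontents

\section{Introduction}

A del Pezzo surface can degenerate to infinitely many different surfaces with quotient singularities. For $\PP^2$ these limits were described by Manetti \cite{Man91} and by Hacking and Prokhorov \cite{HP10}. In K-stability, $\GG_m$-equivariant degenerations are produced from valuations. A valuation $v$ over a Fano variety $X$ filters the anticanonical ring $R=\bigoplus_m H^0(X,-mK_X)$. A quasi-monomial valuation $v$ is called \emph{special} if $\gr_vR$ is finitely generated and the induced degeneration
\[
X_v=\Proj \gr_vR
\]
is a klt Fano variety. Liu and Xu \cite{LX24} asked, in a local setting, how such valuations are distributed in a dual complex. The global question was studied for $\PP^2$ with a nodal cubic in \cite[Section 6]{LXZ22}, and for $\PP^2$ with a line and a conic in \cite[Appendix A]{ABB23}. Peng \cite{Pen25} answered it for all smooth del Pezzo surfaces with a nodal anticanonical curve. The purpose of this paper is to give a simpler proof of the two theorems that make up this answer.

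Throughout, $X$ is a smooth complex del Pezzo surface of degree $d$, and $C=C_1+\dots+C_k\in|-K_X|$ is a normal crossing curve with $k$ components and at least one node. We put $U=X\setminus C$. The dual complex $\DD(X,C)$ is the space of nontrivial valuations in $\QM(X,C)$ up to scaling, and $\DD^{KV}(X,C)$ is the subset of special ones. At a node, $v_t$ is the monomial valuation which gives the two branches the weights $1$ and $t$.

\begin{theorem}[{\cite[Theorem 1.3]{Pen25}}]\label{thm:classification}
The special valuations in $\DD(X,C)$ are as follows.
\begin{itemize}
\item[(a)] Let $k=1$. If $d\le4$ there are none. If $d\ge5$ they are the $v_t$ with
\[
\frac{d-2-\sqrt{d^2-4d}}{2}<t<\frac{d-2+\sqrt{d^2-4d}}{2}.
\]
\item[(b)] Let $k=2$ with $C_1,C_2$ nef, so that $d\geq 4$. If $d=4$ there are none. If $d\ge5$, every valuation is special, apart from $\ord_{C_2}$ when $C_1^2=0$ and $\ord_{C_1}$ when $C_2^2=0$.
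\item[(c)] Let $k\ge3$ with all $C_i$ nef. Then $k\le4$ and every valuation is special.
\item[(d)] Let $\rho\colon X\to X'$ be a birational morphism onto a normal surface which contracts only components of $C$. Then $v\in\DD(X,C)$ is special over $X$ if and only if it is special over $X'$.
\end{itemize}
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.4]{Pen25}}]\label{thm:structure}
The space $\DD(X,C)$ is a circle, and the following hold.
\begin{itemize}
\item[(a)] $\DD^{KV}(X,C)$ is empty, the whole circle, or an open interval $I$.
\item[(b)] If it is the whole circle, it is the union of the closures of finitely many disjoint open intervals $I_n$. On each $I_n$, the graded ring $\gr_vR$, and hence the degeneration $X_v$, is constant up to isomorphism.
\item[(c)] If it is an interval $I$, the same holds with a family $(I_n)_{n\in\ZZ}$ of disjoint nonempty open intervals, whose endpoints accumulate only at $\partial I$.
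\item[(d)] Every endpoint of an $I_n$ is a divisorial valuation $\ord_E$. If $E$ is extracted by the $(p,q)$-weighted blow-up of a node $x\in C$, then $X$ contains a $(p,q)$-unicuspidal rational curve which is well-formed with respect to $(C,x)$.
\end{itemize}
\end{theorem}

The proof in \cite{Pen25} constructs qdlt Fano type models and then applies the higher rank finite generation theorem \cite{LXZ22,XZ25}, which rests on the minimal model program. To build the models, it bounds the possible cusp types $(p,q)$ case by case and follows them through contractions of components of $C$. We need none of these steps. Our main tool is the following criterion, which we prove directly.

\begin{theorem}\label{thm:criterion}
For $v\in\DD(X,C)$ the following are equivalent.
\begin{itemize}
\item[(1)] $v$ is \emph{positive}, that is, $v(f)>0$ for some nonzero $f\in\OO(U)$.
\item[(2)] $v$ is special.
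\item[(3)] $v\in\QM(Y,E)$ for some qdlt Fano type model $(Y,E)\to X$.
\end{itemize}
\end{theorem}

Both (2) and (3) serve as definitions of special valuations in \cite{Pen25}. We include (3) only so that our proof covers either definition without quoting their equivalence. The separate local statement for singular surfaces, \cite[Theorem 1.6]{Pen25}, is not treated here.

\begin{remark}
Condition (1) is the inequality $A_X(v)<T_X(v)$ of K-stability, which is a known necessary condition for a divisor to be special. The closest criterion that we know is due to Liu \cite{Liu26}. In any dimension, he proves that specialness depends only on $U$, which generalizes Theorem~\ref{thm:classification}(d). He also proves that a \emph{finitely generated} valuation is special if and only if it is maximal for the partial order defined by $\OO(U)$. In Theorem~\ref{thm:criterion}, finite generation is part of the conclusion. The signs of regular functions along boundary divisors of log Calabi--Yau surfaces were studied with theta functions by Mandel \cite{Man14}. For recent work on toric degenerations and on unicuspidal curves in del Pezzo surfaces, see \cite{MZ26} and \cite{MS26}.
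\end{remark}

\subsection*{Sketch of the proof}
Let $v$ be positive. At a suitable node, every $u\in\ZZ^2$ is then the leading exponent of a regular function on $U$. Let $\delta(u)$ be the least pole order along $C$ of such a function. Then $\delta$ is subadditive, and by Riemann--Roch the set $\{\delta\le m\}$ has $1+dm(m+1)/2$ elements. Proposition~\ref{prop:lattice} shows that these two properties alone produce the polygon of a toric del Pezzo surface. This gives (1)$\Rightarrow$(2), the main point. Theorem~\ref{thm:classification} then reduces to a few intersection numbers. For Theorem~\ref{thm:structure}, we show that $\gr_vR$ can change at a divisor $E$ only if some curve meets the boundary along $E$ alone. Such a curve lies in the zero locus of every $f\in\OO(U)$ with $\ord_Ef>0$, and this gives local finiteness.

Leading exponents and their convex bodies come from the theory of Newton--Okounkov bodies \cite{LM09,KK12,And13}. For finitely generated semigroups, Hilbert and Ehrhart functions were compared by Merz \cite{Mer18} to prove normality, and by Steinert \cite{Ste19} to prove integrality of the dual polytope. Our proof of polyhedrality is inspired by Thurston's theorem that a norm with integer values on a lattice is polyhedral \cite{Thu86}. That unicuspidal curves govern the partition is Peng's observation, and the adjunction computation in Lemma~\ref{lem:walls} follows \cite{Pen25}.

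Besides textbook facts on surfaces, toric varieties and convex functions, we use only Pick's formula and inversion of adjunction.

\section{Preliminaries}

We use the terminology of \cite{KM98} for singularities of pairs.

\subsection{The dual complex}\label{ss:dual}
By adjunction, $C$ is a rational curve with one node or a cycle of smooth rational curves. A \emph{corner blow-up} is a pair $(Y,D)$ obtained from $(X,C)$ by repeatedly blowing up a node and taking the reduced preimage of the curve, such that $D$ has at least three components. Then $D\sim-K_Y$ is a cycle of smooth rational curves, $D$ supports an ample divisor, and $Y\setminus D$ is the affine surface $U$. For a component $E$ of $D$, let $E^\circ\cong\GG_m$ be the complement in $E$ of the two nodes. The open surface $U\cup E^\circ$ is unchanged by further blow-ups of nodes.

Let $y$ be a node of $C$ or $D$, with analytic coordinates in which the curve is $x_1x_2=0$. Let $f=\sum c_{ij}x_1^ix_2^j$ be a nonzero meromorphic germ at $y$ with poles only along this curve. Its Newton polygon is the convex hull of the quadrants $(i,j)+\RR_{\ge0}^2$ with $c_{ij}\ne0$, and has finitely many vertices. For $t\in[0,\infty)$ put
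\[
v_t(f)=\min\{i+tj: c_{ij}\ne0\},\qquad \ini_t(f)=\sum_{i+tj=v_t(f)}c_{ij}x_1^ix_2^j .
\]
Thus $v_0$ is the order along $x_1=0$, and we let $v_\infty$ be the order along $x_2=0$. The arcs $\{v_t:0\le t\le\infty\}$ of the nodes glue to the circle $\DD(X,C)$. Blowing up $y$ subdivides its arc at $t=1$ and changes exponents by elements of $\mathrm{GL}_2(\ZZ)$. By repeating this, we can make all arcs arbitrarily short, and make any rational point a component of $D$. Since $v_t(f)$ is continuous in $t$, the condition $v(f)>0$ is open in $\DD(X,C)$ for each nonzero $f\in\OO(U)$.

Let $Z(f)$ be the closure of the zero divisor of $f|_U$, taken on the surface under discussion. Let $t=q/p>0$ be in lowest terms, and let $E$ be the corresponding divisor, which is the one extracted by the $(p,q)$-weighted blow-up. Then $x_1^q/x_2^p$ restricts to a coordinate on $E^\circ$, and
\begin{equation}\label{eq:edge}
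\ini_t(f)=x_1^ax_2^b\,h(x_1^q/x_2^p),\qquad Z(f)|_{E^\circ}=\dv(h)|_{E^\circ},
\end{equation}
for a polynomial $h$ with $h(0)\ne0$. So $Z(f)$ meets $E^\circ$ exactly when the Newton polygon has a compact edge with normal $(p,q)$. In particular, for nonzero $f\in\OO(U)$ there are only finitely many $E$ with $Z(f)\cap E^\circ\ne\varnothing$. On a corner blow-up containing all of them, $Z(f)$ passes through no node.

\subsection{Leading exponents}
We identify $R_m$ with $H^0(X,\OO_X(mC))\subseteq\OO(U)$ and evaluate valuations on these functions. This shifts the usual filtration of $R_m$ by $mv(C)$ and does not change $\gr_vR$. The spaces $R_m$ increase with $m$, and their union is $\OO(U)$.

Fix a node. Then $\gr_{v_t}R=\bigoplus_m\ini_t(R_m)$, where $\ini_t(R_m)$ is the span of the initial forms of elements of $R_m$. Let $\nu_t(f)$ be the exponent $(i,j)$ in $\ini_t(f)$ with the least $j$. It is additive on products, and $\nu_{t'}(f)=\nu_t(f)$ for all $t'>t$ close enough to $t$. Put $\Gamma_m(t)=\nu_t(R_m\setminus\{0\})$. Gaussian elimination, Riemann--Roch and Kodaira vanishing give
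\begin{equation}\label{eq:count}
\#\Gamma_m(t)=\dim\ini_t(R_m)=\dim R_m=1+\frac{dm(m+1)}{2}.
\end{equation}
Let $\CC[\Gamma(t)]$ be the graded algebra spanned in degree $m$ by the monomials with exponents in $\Gamma_m(t)$. If $t$ is irrational, it equals $\gr_{v_t}R$. If $t=0$, it is the associated graded ring of $\gr_{v_0}R$ for the filtration by order in $x_2$.

\subsection{Test configurations}
Let $S=\bigoplus_{m\ge0}S_m$ be a graded domain with $S_0=\CC$ and $\dim S_m<\infty$. Let $\mathcal F$ be a decreasing multiplicative $\ZZ$-filtration with $\mathcal F^aS_m=S_m$ for $a\ll0$ and $\mathcal F^aS_m=0$ for $a\gg0$. Put
\[
V=\Proj S,\qquad V_0=\Proj\gr_{\mathcal F}S,\qquad \mathcal V=\Proj_{\CC[z]}\bigoplus_{m,a}z^{-a}\mathcal F^aS_m .
\]
We call $V$ \emph{anticanonical} if it is normal and $\OO_V(r)\cong\OO_V(-rK_V)$ for sufficiently divisible $r$, and likewise for $V_0$. The next lemma is standard.

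\begin{lemma}\label{lem:rees}
Suppose that $\gr_{\mathcal F}S$ is a finitely generated domain and $V_0$ is normal.
\begin{itemize}
\item[(a)] $S$ is finitely generated, and $V$ and $\mathcal V$ are normal.
\item[(b)] If $V$ is anticanonical, so is $V_0$.
\item[(c)] If $V$ is anticanonical and $V_0$ is klt, then $(\mathcal V,V_0)$ is plt and $V$ is klt.
\end{itemize}
\end{lemma}

\begin{proof}
Lifts of homogeneous generators of $\gr_{\mathcal F}S$ generate $S$, and generate the Rees algebra over $\CC[z]$. So $\mathcal V$ is projective over $\AA^1$, with $V_0=\dv(z)$ and $\mathcal V\setminus V_0=V\times\GG_m$. Every nonempty closed $\GG_m$-invariant subset meets $V_0$, so normality and the plt property can be checked near $V_0$. A variety is normal along a normal Cartier divisor, which gives (a).

If $V$ is anticanonical, the class $rK_{\mathcal V}+\OO_{\mathcal V}(r)$ is trivial away from the principal prime divisor $V_0$, and hence is trivial. So $K_{\mathcal V}$ is $\QQ$-Cartier, and adjunction gives (b). In this situation, inversion of adjunction \cite[Theorem 5.50]{KM98} says that $(\mathcal V,V_0)$ is plt near $V_0$ if and only if $V_0$ is klt. This gives (c).
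\end{proof}

\subsection{Fano type models and unicuspidal curves}
We recall two notions used in \cite{Pen25}.

\begin{definition}
A projective birational morphism $(Y,E)\to X$ is a \emph{qdlt Fano type model} if, for some $\QQ$-divisor $\Delta\ge0$, the pair $(Y,E+\Delta)$ is qdlt, $\lfloor E+\Delta\rfloor=E$, and $-(K_Y+E+\Delta)$ is ample.
\end{definition}

For qdlt pairs see \cite[Definition 35]{dFKX17}. We need only that dlt pairs are qdlt, and that the valuations in $\QM(Y,E)$ have log discrepancy zero for $(Y,E+\Delta)$.

\begin{definition}
Let $x\in C$ be a node and let $p,q\geq 1$ be coprime. An integral curve in $X$ is \emph{$(p,q)$-unicuspidal and well-formed with respect to $(C,x)$} if it is smooth away from $x$ and the Newton polygon of its equation at $x$ has exactly the vertices $(q,0)$ and $(0,p)$.
\end{definition}

Such a curve has a $(p,q)$-cusp at $x$, which is a smooth point if $p=1$ or $q=1$.

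\section{Subadditive Functions on the Plane Lattice}

This section contains the finite generation argument. It involves no algebraic geometry.

\begin{proposition}\label{prop:lattice}
Let $d>0$, and let $\delta\colon\ZZ^2\to\ZZ_{\ge0}$ satisfy $\delta(u+u')\le\delta(u)+\delta(u')$. Suppose that $\Gamma_m=\{\delta\le m\}$ has exactly $1+dm(m+1)/2$ elements for every integer $m\ge0$. Then there is a bounded polygon
\[
P=\{\xi\in\RR^2:\langle n_i,\xi\rangle\le1\text{ for all }i\},
\]
with one primitive vector $n_i\in\ZZ^2$ for each edge, such that $\Gamma_m\subseteq mP\cap\ZZ^2$ for all $m$, with equality whenever $mP$ is a lattice polygon.
\end{proposition}

\begin{proof}
\noindent\textit{Step 1. The convex body.} By subadditivity, $\delta$ is Lipschitz. Rounding coordinatewise, put
\[
\varphi(\xi)=\lim_{m\to\infty}\delta(\lfloor m\xi\rfloor)/m .
\]
For $\xi\in\ZZ^2$ the limit exists and is at most $\delta(\xi)$, by Fekete's lemma. By the Lipschitz property it then exists for rational $\xi$, and so for all real $\xi$. The function $\varphi$ is Lipschitz, subadditive and positively homogeneous, hence convex. So $P=\{\varphi\le1\}$ is a closed convex neighborhood of $0$.

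The set $\{\xi:\lfloor m\xi\rfloor\in\Gamma_m\}$ has area $\#\Gamma_m/m^2$, and it contains any given $\xi$ with $\varphi(\xi)<1$ once $m$ is large. By Fatou's lemma,
\begin{equation}\label{eq:area}
\area(P)\le d/2 .
\end{equation}
In particular $P$ is bounded. Since $\varphi\le\delta$, we have $\Gamma_m\subseteq mP$.

\smallskip
\noindent\textit{Step 2. The function $\varphi$ is almost integral.} Put $\theta=\lceil\varphi\rceil-\varphi\ge0$. We claim that for integers $M\to\infty$,
\begin{equation}\label{eq:theta}
\sum_{u\in MP\cap\ZZ^2}\theta(u)=O(M).
\end{equation}
On the one hand,
\[
\sum_{u\in MP\cap\ZZ^2}\bigl(M-\lceil\varphi(u)\rceil\bigr)=\sum_{m=0}^{M-1}\#(mP\cap\ZZ^2)\ge\sum_{m=0}^{M-1}\#\Gamma_m\ge\frac d6(M^3-M).
\]
On the other hand, let $g=\max(M-\varphi,0)$. On a unit lattice square inside $MP$ the function $g$ is concave, so its mean over the four corners is at most its integral over the square. Only $O(M)$ squares meet the boundary of $MP$, and $g=O(1)$ on them. Summing over all squares and using \eqref{eq:area}, we get
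\[
\sum_{u\in MP\cap\ZZ^2}\bigl(M-\varphi(u)\bigr)\le\int_{\RR^2}g+O(M)=\frac{\area(P)}3M^3+O(M)\le\frac d6M^3+O(M).
\]
Subtracting the two estimates gives \eqref{eq:theta}.

\smallskip
\noindent\textit{Step 3. The body $P$ is a rational polygon.} A convex function on $\RR^2$ is differentiable on a dense set, and near a point of differentiability all subgradients are close to the gradient at that point \cite[Theorem 25.5 and Corollary 24.5.1]{Roc70}. Let $\varphi$ be differentiable at $\xi\ne0$, with gradient $n$.

Suppose that $\langle n,e\rangle\notin\ZZ$ for some $e\in\ZZ^2$. The difference $\varphi(u+e)-\varphi(u)$ lies between the values on $e$ of a subgradient at $u$ and a subgradient at $u+e$. Subgradients are constant along rays. So there are an open cone $K\ni\xi$ and $\epsilon>0$ such that this difference has distance at least $\epsilon$ from $\ZZ$ whenever $u,u+e\in K$. For these $u$ we have $\theta(u)+\theta(u+e)\ge\epsilon$. The number of such pairs of lattice points in $MP$ grows like $M^2$, which contradicts \eqref{eq:theta}.

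Hence all gradients are integral. They are bounded, so they form a finite set $\{n_i\}$. By convexity and homogeneity, $\varphi\ge\max_i\langle n_i,\cdot\rangle$, with equality wherever $\varphi$ is differentiable. By continuity, equality holds everywhere. So $P$ is a rational polygon, and we keep one $n_i$ for each edge.

\smallskip
\noindent\textit{Step 4. Pick's formula.} Let $m\geq 1$ be such that $mP$ is a lattice polygon. Let $L$ be its number of lattice points and $L^\circ$ its number of interior lattice points. The set $\Gamma_{m-1}\subseteq(m-1)P$ lies in the interior of $mP$. By \eqref{eq:area} and Pick's formula,
\[
dm^2+2\ \ge\ 2\area(mP)+2\ =\ L+L^\circ\ \ge\ \#\Gamma_m+\#\Gamma_{m-1}\ =\ dm^2+2 .
\]
So equality holds throughout. Thus $\Gamma_m=mP\cap\ZZ^2$, and the lattice lengths $\ell_i$ of the edges of $mP$ have sum $L-L^\circ=dm$. Write $n_i$ as $b_i\ge1$ times a primitive vector. Cutting $mP$ into triangles with apex $0$ gives
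\[
\sum_i \ell_i\,m/b_i=2\area(mP)=dm^2=\sum_i\ell_i\,m .
\]
Hence every $b_i$ is $1$.
\end{proof}

\section{Special Valuations over del Pezzo Surfaces}

\subsection{Positive valuations are special}
We first turn a single function $f$ with $v(f)>0$ into an ample divisor.

\begin{lemma}\label{lem:ample}
Let $v$ be positive. There are a corner blow-up $(Y,D)$ and a node $y=E_1\cap E_2$ of $D$ with the following properties.
\begin{itemize}
\item[(a)] At $y$ we have $v=v_t$, where $t=0$ or $t$ is irrational.
\item[(b)] There is an ample $\QQ$-divisor $B-Z$, where $B\ge0$ has support $D'=D-E_1-E_2$, and $Z\ge0$ contains no node of $D$.
\item[(c)] For every $(i,j)\in\ZZ^2$, some $g\in\OO(U)$ equals $x_1^ix_2^j$ times a unit at $y$.
\end{itemize}
\end{lemma}

\begin{proof}
Take a nonzero $f\in\OO(U)$ with $v(f)>0$. By Section~\ref{ss:dual}, we can choose $Y$ and $y$ so that (a) holds, $Z=Z(f)$ contains no node, and $a_i=\ord_{E_i}f>0$ for $i=1,2$. Then
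\[
\dv(f)=Z+a_1E_1+a_2E_2+G
\]
with $G$ supported on $D'$.

The polar divisor of $f$ is nonzero, nef and supported on $D'$. Among the effective nef $\QQ$-divisors supported on $D'$, let $N$ have maximal support. This support is all of $D'$. Otherwise, as $D'$ is connected, some component $F$ of $D'$ outside the support has $N\cdot F>0$, and $N+\epsilon F$ is nef for small $\epsilon>0$. In particular $N\cdot E_i>0$ for $i=1,2$.

Take an ample $\QQ$-divisor $H=h_1E_1+h_2E_2+H'$ with $H'$ supported on $D'$, scaled so that $h_i<a_i$. For $n\gg0$ the divisor $nN+\sum_i(a_i-h_i)E_i$ is nef. Adding $H-\dv(f)$ to it, we see that $(nN+H'-G)-Z$ is ample. This proves (b), with $B=nN+H'-G$.

For large divisible $m$, the sheaf $\OO_Y(m(B-Z)-iE_1-jE_2)$ is globally generated. A section which generates it at $y$ is a rational function as in (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}, (1)$\Rightarrow$(2) and (1)$\Rightarrow$(3)]
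We work at the node given by Lemma~\ref{lem:ample}. By part (c), the increasing sets $\Gamma_m(t)$ cover $\ZZ^2$. So
\[
\delta(u)=\min\{m:u\in\Gamma_m(t)\}
\]
is a subadditive function on $\ZZ^2$ with $\{\delta\le m\}=\Gamma_m(t)$. By \eqref{eq:count}, Proposition~\ref{prop:lattice} applies and gives a polygon $P$.

Let $S_P$ be the graded algebra spanned in degree $m$ by the monomials with exponents in $mP\cap\ZZ^2$. Then $\CC[\Gamma(t)]$ lies between $S_P$ and a Veronese subring of $S_P$. Since $S_P$ is finite over this finitely generated subring, $\CC[\Gamma(t)]$ is finitely generated. Its $\Proj$ is the normal toric surface $\Proj S_P$. This surface is klt, and it is anticanonical because the $n_i$ are primitive. If $t$ is irrational, this proves (2).

If $t=0$, there are two successive degenerations $R\rightsquigarrow\gr_vR\rightsquigarrow\CC[\Gamma(0)]$, to which we apply Lemma~\ref{lem:rees}. Part (a) for the second shows that $\gr_vR$ is finitely generated and $X_v$ is normal. Part (b) for the first shows that $X_v$ is anticanonical. Part (c) for the second shows that $X_v$ is klt. This proves (2).

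For (3), put $\Delta=D'-\epsilon B+\epsilon Z$ with $\epsilon>0$ small and rational. The pair $(Y,D+\epsilon Z)$ is dlt because $Z$ contains no stratum of $D$. So $(Y,E_1+E_2+\Delta)$ is dlt, and its boundary has round-down $E_1+E_2$. Finally, $-(K_Y+E_1+E_2+\Delta)\sim_\QQ\epsilon(B-Z)$ is ample.
\end{proof}

\subsection{Special valuations are positive}
The converse implications are computations of discrepancies.

\begin{proof}[Proof of Theorem~\ref{thm:criterion}, (3)$\Rightarrow$(1)]
Let $\mu\colon(Y,E)\to X$ and $\Delta$ be as in the definition. Choose an effective $G\sim_\QQ-(K_Y+E+\Delta)$ containing the center of $v$, and put $\Theta=\mu_*(E+\Delta+G)\sim_\QQ C$. Then $K_Y+E+\Delta+G=\mu^*(K_X+\Theta)$. So $v$ has log discrepancy $-v(G)<0$ for $(X,\Theta)$, and log discrepancy $0$ for $(X,C)$. Hence $v(\Theta)>v(C)$. A function $f$ whose divisor is a positive multiple of $\Theta-C$ is regular on $U$ and has $v(f)>0$.
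\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}, (2)$\Rightarrow$(1)]
Suppose that $v$ is special and $v\le0$ on $\OO(U)\setminus\{0\}$. We first reduce to the divisorial case by the usual perturbation (cf.\ \cite{LX18}). Let $v=v_t$ with $t$ irrational, and choose finitely many functions whose initial monomials generate $\gr_vR$. Each of these monomials is constant or has negative weight. For rational $t'$ near $t$ they remain the initial forms, and their weights remain nonpositive. So $\gr_vR\subseteq\gr_{v_{t'}}R$, with equality by \eqref{eq:count}. Thus $v_{t'}$ is special and not positive.

We may therefore assume that $v=\ord_E$ for a component $E$ of the boundary of a corner blow-up $Y$. Let $\mathcal V$ be the test configuration of $v$. By Lemma~\ref{lem:rees}(c), the pair $(\mathcal V,X_v)$ is plt. The element $1\in R_1$ defines the affine open subset $\mathcal U=\Spec\mathcal A$ of $\mathcal V$, where
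\[
\mathcal A=\Bigl\{\sum_j f_jz^j\in\OO(U)[z^{\pm1}]:\ v(f_j)+j\ge0\text{ for all }j\Bigr\}.
\]
The prime divisor $\mathcal U_0=\{z=0\}$ has valuation $\min_j(v(f_j)+j)$. This is also the valuation of the exceptional divisor of the blow-up of $E\times\{0\}$ in $Y\times\AA^1$.

Let $\omega$ be a rational $2$-form on $Y$ with divisor $-D$, and put $\Omega=\omega\wedge dz/z$. Then $\Omega$ has a simple pole along that exceptional divisor, and has no zeros or poles on $\mathcal U\setminus\mathcal U_0=U\times\GG_m$. So its divisor on $\mathcal U$ is $-\mathcal U_0$.

Since $v\le0$, we have $\mathcal A\subseteq\OO(U)[z]$. This gives a birational morphism $U\times\AA^1\to\mathcal U$. It maps $U\times\{0\}$ into $\mathcal U_0$, and these two divisors have different valuations, so $U\times\{0\}$ is exceptional. As $\Omega$ has a simple pole along it, its discrepancy for $(\mathcal U,\mathcal U_0)$ is $-1$. This contradicts the plt property.
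\end{proof}

\subsection{Walls}
We now locate the points at which $\gr_vR$ can change.

\begin{definition}
A divisorial point $\ord_E\in\DD(X,C)$ is a \emph{wall} if $U\cup E^\circ$ contains a complete curve.
\end{definition}

\begin{lemma}\label{lem:constant}
Fix a node of $C$, and let $J\subseteq(0,\infty)$ be an interval such that no $v_t$ with $t\in J$ is a wall. Then $\Gamma_m(t)$ is independent of $t\in J$ for every $m$, and $\gr_{v_t}R=\CC[\Gamma(t)]$ for all $t\in J$.
\end{lemma}

\begin{proof}
Fix $t\in J$ and $m$. We claim that $\ini_t(R_m)$ is spanned by initial forms $\ini_t(g)$, with $g\in R_m$, which are single terms. This is clear for irrational $t$. So let $v_t$ correspond to a component $E$ of the boundary of a corner blow-up $(Y,D)$.

Let $F\not\subseteq D$ be an integral curve on $Y$. Since $\ord_E$ is not a wall, the reduced curve $T=F+(D-E)$ is connected. As $H^1(Y,\OO_Y)=0$, it follows that $H^1(Y,-T)=0$. Since $F-E\sim K_Y+T$, Serre duality gives $H^1(Y,F-E)=0$. So $H^0(Y,F)\to H^0(E,F|_E)$ is surjective.

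Now let $0\ne f\in R_m$ and $Z=Z(f)$. On $E\cong\PP^1$, multiplication of sections of line bundles of nonnegative degree is surjective. Applying the previous paragraph to the components of $Z$, we see that $H^0(Y,Z)\to H^0(E,Z|_E)$ is surjective. Write the restriction of $1\in H^0(Y,Z)$ as a sum of sections without zeros on $E^\circ$, and lift these to rational functions $h_l\in H^0(Y,Z)$. Then $fh_l\in R_m$ and $\ini_t(f)=\sum_l\ini_t(fh_l)$. Each $Z(fh_l)$ misses $E^\circ$, so each $\ini_t(fh_l)$ is a single term by \eqref{eq:edge}. This proves the claim.

Choose finitely many $g\in R_m$ whose initial forms are a monomial basis of $\ini_t(R_m)$. They have the same initial forms for all $t'$ near $t$. By \eqref{eq:count}, their exponents make up both $\Gamma_m(t)$ and $\Gamma_m(t')$. So $\gr_{v_t}R=\CC[\Gamma(t)]$, and each $\Gamma_m$ is locally constant on $J$, hence constant.
\end{proof}

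\begin{lemma}\label{lem:walls}
Let $f\in\OO(U)$ be nonzero. Only finitely many walls $\ord_E$ satisfy $\ord_Ef>0$. If such an $E$ is extracted by the $(p,q)$-weighted blow-up of a node $x\in C$, then $X$ contains a $(p,q)$-unicuspidal rational curve which is well-formed with respect to $(C,x)$.
\end{lemma}

\begin{proof}
Let $F\subseteq U\cup E^\circ$ be a complete integral curve, viewed on a corner blow-up $(Y,D)$. Since $U$ is affine, $F\cdot E\ge1$. The poles of $f$ lie on $D-E$, which $F$ does not meet. So
\[
0=F\cdot\dv(f)\ \ge\ \ord_F(f)\,F^2+\ord_E(f)\,(F\cdot E).
\]
As $\ord_F(f)\geq 0$, this forces $\ord_F(f)>0$ and $F^2<0$. In particular $Z(f)$ meets $E^\circ$, which happens for only finitely many $E$.

By adjunction, $2p_a(F)-2=F^2-F\cdot E$. Hence $F\cong\PP^1$ and $F\cdot E=1$. If $E$ lies over $x$, the image of $F$ in $X$ is therefore rational and smooth away from $x$. By \eqref{eq:edge}, the Newton polygon of its equation at $x$ has a single compact edge, which is a translate of the segment from $(q,0)$ to $(0,p)$. The curve contains no branch of $C$, so the polygon meets both axes, and the edge is this segment itself.
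\end{proof}

\subsection{Proof of Theorems~\ref{thm:classification} and \ref{thm:structure}}

\begin{proof}[Proof of Theorem~\ref{thm:classification}]
By Theorem~\ref{thm:criterion}, we must decide which valuations are positive. In (a)--(c) all $C_i$ are nef, and we use the following three observations, where $0<t<\infty$.
\begin{itemize}
\item[(i)] If an effective $\RR$-divisor $B$ supported on $C$ has $tB^2>v_t(B)^2$, then $v_t$ is positive. Indeed, after perturbing and scaling, $B$ is integral. Then $h^0(X,mB)=m^2B^2/2+O(m)$, while $v_t(f)>0$ imposes at most $m^2v_t(B)^2/(2t)+O(m)$ linear conditions on $f\in H^0(X,mB)$.
\item[(ii)] If $C-C_i$ supports a big divisor $B$, then $\ord_{C_i}$ is positive, because $H^0(X,mB-C_i)\ne0$ for $m\gg0$.
\item[(iii)] For nonzero $f\in\OO(U)$, write $\dv(f)=Z-\sum b_iC_i$ on $X$, with $Z=Z(f)$. By the definition of $v_t$, the local intersection numbers of $Z$ with the branches $x_1=0$ and $x_2=0$ are at least $v_t(Z)/t$ and $v_t(Z)$, respectively.
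\end{itemize}

(a) The stated conditions on $d$ and $t$ amount to $dt>(1+t)^2$. If this holds, then $v_t$ is positive by (i) with $B=C$. Conversely, (iii) gives $b_1d=Z\cdot C\ge(1+1/t)v_t(Z)\geq 0$. So $\ord_C(f)=-b_1\le0$. If $v_t(f)>0$, then $v_t(Z)>b_1(1+t)$, and therefore $dt>(1+t)^2$.

(b) Here $C_1\cdot C_2=2$ and $C_1^2+C_2^2=d-4$. If $C_1^2>0$, then $\ord_{C_2}$ is positive by (ii). If $C_1^2=0$ it is not, since $2b_2=Z\cdot C_1\ge0$. The same holds with the indices exchanged.

At either node, let $v_t(C_1)=1$ and $v_t(C_2)=t$. If $d\ge5$, then $B=tC_1+C_2$ has $B^2>4t$ and $v_t(B)=2t$, so (i) applies. If $d=4$, then (iii) gives $2tb_2\ge v_t(Z)$ and $2b_1\ge v_t(Z)$. So $v_t(f)=v_t(Z)-b_1-tb_2\le0$.

(c) Number the components cyclically. It suffices to treat $\ord_{C_1}$ and the $v_t$ at $C_1\cap C_2$. The divisor $B=C_2+nC_3$ has $B^2\ge2n$, while $v_t(B)$ does not depend on $n$. So (i) and (ii) apply for large $n$. If $k\ge5$, then $C_4\cdot(C_1+C_2)=0$ and $(C_1+C_2)^2>0$. The Hodge index theorem gives $C_4^2<0$, a contradiction.

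(d) The contracted curves have a negative definite intersection matrix and $X$ is del Pezzo, so they are disjoint $(-1)$-curves. Each meets the rest of $C$ transversally in two points. So $X'$ is a smooth del Pezzo surface, $\rho(C)$ is a nodal anticanonical curve, and $\rho$ blows up some of its nodes. The two pairs have the same complement $U$ and the same dual complex, and hence the same positive valuations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
For (a), contract negative components of $C$ until all components are nef, and apply Theorem~\ref{thm:classification}. When $k=2$ and $d\ge5$, at most one $C_i^2$ vanishes, so at most one point of the circle is missing.

Let $W$ be the set of special valuations which are walls or are of the form $\ord_{C_i}$. By Theorem~\ref{thm:criterion}, $\DD^{KV}(X,C)$ is the union of the open sets $\{v:v(f)>0\}$ for nonzero $f\in\OO(U)$. By Lemma~\ref{lem:walls}, each of them contains only finitely many points of $W$. So $W$ is closed and discrete in $\DD^{KV}(X,C)$. Let the $I_n$ be the components of $\DD^{KV}(X,C)\setminus W$. Each is an open interval without walls inside the arc of one node of $C$. By Lemma~\ref{lem:constant}, $\gr_vR$ is constant on it. If $\DD^{KV}(X,C)$ is the circle, then $W$ is finite by compactness. This proves (b).

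For (c), it remains to show that $W$ accumulates at both ends of $I$, so that the $I_n$ are indexed by $\ZZ$ and have their endpoints in $W$. Suppose this fails at one end. After choosing a node of $C$ and ordering its branches, that end is $v_{t_0}$ with $0\le t_0<\infty$, and on some interval $(t_0,t_1)$ every $v_t$ is special and is not a wall. For each $m$, the set $\Gamma_m(t)$ is constant on this interval by Lemma~\ref{lem:constant}. It contains $\Gamma_m(t_0)$ when $t$ is close to $t_0$, so it equals $\Gamma_m(t_0)$ by \eqref{eq:count}. Take $t\in(t_0,t_1)$ irrational. Lemma~\ref{lem:ample}(c) gives $\bigcup_m\Gamma_m(t)=\ZZ^2$, because blowing up nodes changes exponents only by $\mathrm{GL}_2(\ZZ)$. Hence $\nu_{t_0}(f)=(1,0)$ for some $f\in\OO(U)$. Then $v_{t_0}$ is positive, and so lies in $I$. This is a contradiction.

In both cases the endpoints of the $I_n$ lie in $W$, so they are divisorial. Those centered at a node of $C$ are positive walls, and Lemma~\ref{lem:walls} gives (d).
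\end{proof}

\section{An Example}

The polygon of Proposition~\ref{prop:lattice} can often be read off from a few functions, since its area is $d/2$. We illustrate this in the case treated in \cite[Section 6]{LXZ22}.

\begin{example}
Let $C\subset X=\PP^2$ be an irreducible nodal cubic. The line tangent to a branch meets that branch with multiplicity $2$. So for $1/2<t<2$ the linear forms have leading monomials $1,x_1,x_2$. Elements of $R_m$ are forms of degree $3m$ divided by the $m$th power of the cubic, whose leading monomial is $x_1x_2$. Hence $P$ contains the triangle with vertices $(-1,-1)$, $(2,-1)$, $(-1,2)$. This triangle has area $9/2$, so it equals $P$, and the toric surface is $\PP^2$.

For $2<t<5$ the linear forms have leading monomials $1,x_1,x_1^2$. There is also a smooth conic meeting the branch $x_2=0$ with multiplicity $5$, and its leading monomial is $x_2$. In the same way, $P$ is the triangle with vertices $(-1,-1)$, $(5,-1)$, $(-1,1/2)$, that is,
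\[
P=\{(i,j)\in\RR^2:\ -i\le1,\ -j\le1,\ i+4j\le1\}.
\]
The toric surface is $\PP(1,1,4)$. Here $P$ is not a lattice polygon, although its edges are cut out by primitive integral vectors.
\end{example}

\end{document}
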